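\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\LL}{\mathscr L}
\newcommand{\KK}{\mathscr K}
\newcommand{\EE}{\mathscr E}
\newcommand{\II}{\mathscr I}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\title[Conformal fractional powers in Carnot groups]{Conformal fractional powers and the heat flow in an arbitrary Carnot group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a group of Heisenberg type, Garofalo and Tralli inverted the conformal fractional powers $\LL_s$ of the horizontal Laplacian by a modified heat flow, and recovered their fundamental solutions as powers of a single gauge. We construct these flows in every Carnot group, of any step, and prove the inversion formula for $0<s<1$. In step two we determine exactly the orders $0<s<Q/2$ for which $\LL_s$ has a homogeneous fundamental solution that is smooth away from the pole. Finally, we prove that the fundamental solutions are powers of a single gauge only when the group is of Heisenberg type.
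\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\LL_s$ be the conformal fractional power of the horizontal Laplacian $\LL$ in a group of Heisenberg type $\bG$, of homogeneous dimension $Q$. In \cite{GT} Garofalo and Tralli studied it through two explicit modified heat kernels $\KK_{(\pm s)}$. With $P_{(\pm s),t}u=u*\KK_{(\pm s)}(\cdot,t)$, they considered
\begin{gather}
\LL_su=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(u-P_{(-s),t}u\big)\frac{dt}{t^{1+s}},\label{Ls}\\
\II_{(2s)}u=u*\EE_{(s)},\qquad \EE_{(s)}(g)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\KK_{(s)}(g,t)\,dt,\label{Es}
\end{gather}
and proved the following result \cite[Theorems 1.1 and 1.2]{GT}.

\medskip
\noindent\textbf{Theorem.} \emph{For $0<s<1$ and $u\in C_0^\infty(\bG)$,
\begin{equation}\label{inv}
\II_{(2s)}\LL_su=\LL_s\II_{(2s)}u=u.
\end{equation}
Moreover, with $N(z,\sigma)=(|z|^4+16|\sigma|^2)^{1/4}$ and an explicit $C_s>0$,
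\begin{equation}\label{gauge}
\EE_{(s)}=C_s\,N^{2s-Q}.
\end{equation}}

Formula \eqref{gauge} can also be obtained from the group Fourier transform, which gives higher orders as well; see \cite{CH,RT} and \cite[Section 2.3]{WY}. The heat equation method was developed further in \cite{GT2,G}. All these proofs rest on Mehler's formula or on Laguerre expansions. For groups of arbitrary step, \cite{GT,GT2} treat only the pure powers $(-\LL)^s$, for which the semigroup law is available.

In this paper we ask how much of the theorem depends on the Heisenberg type condition. We will see that \eqref{inv} holds in every Carnot group, whereas \eqref{gauge} characterises the groups of Heisenberg type.

From now on $\bG$ is a Carnot group of step $r\ge2$. Its Lie algebra $V_1\oplus\dots\oplus V_r$ carries any inner product for which the layers are orthogonal. Let $\Delta_j$ be the sum of the squares of a left-invariant orthonormal basis of $V_j$, so that $\LL=\Delta_1$. On $\bG\times[0,\infty)$ we consider the extension operator
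\begin{equation}\label{ext}
\mathfrak L_{(s)}=x\partial_x^2+(1-s)\partial_x+L(x),\qquad L(x)=\sum_{j=1}^rx^{j-1}\Delta_j .
\end{equation}
For $r=2$ and $x=y^2/4$ this is the operator $\partial_y^2+\frac{1-2s}y\partial_y+\frac{y^2}4\Delta_\sigma+\LL$ of \cite{FGMT,RT,GT}. In every step, $x\mathfrak L_{(s)}$ is the Laplace--Beltrami operator of the solvable group $\bG\rtimes\R^+$, up to an additive constant and conjugation by a power of $x$.

As in \cite{GT}, we take for $\KK_{(s)}$ the normalised trace on $x=0$ of the heat kernel of $\mathfrak L_{(s)}$. The precise definition is \eqref{K} below, and it gives the kernels of \cite{GT} when $\bG$ is of Heisenberg type. We then define $\LL_s$, $\II_{(2s)}$ and $\EE_{(s)}$ by \eqref{Ls} and \eqref{Es}. The operator $\LL_s$ turns out to be the Dirichlet-to-Neumann map of \eqref{ext}, and for this reason we continue to call it conformal. A function $E$ is a fundamental solution of $\LL_s$ if $\int_\bG E\,\LL_su=u(e)$ for all $u\in C_0^\infty(\bG)$.

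\begin{theorem}\label{T:inv}
In every Carnot group, \eqref{inv} holds for all $0<s<1$ and $u\in C_0^\infty(\bG)$. The function $\EE_{(s)}$ is smooth and strictly positive in $\bG\setminus\{e\}$, and homogeneous of degree $2s-Q$. It is the only locally integrable fundamental solution of $\LL_s$ that vanishes at infinity.
\end{theorem}

The proof of \eqref{inv} in \cite{GT} computes $\KK_{(s)}*\KK_{(-s)}$ and then uses a cancellation between hyperbolic functions. No such computation is available here, and for $r\ge3$ the operators $L(x)$ do not commute with one another. We obtain \eqref{inv} instead from a telescoping sum over the excursions of a Bessel process.

Taking a finite part in \eqref{Ls} defines $\LL_s$ for all $s>0$; see Section \ref{S:orders}. For instance, $\LL_1=-\LL$ and $\LL_2=\LL^2+\Delta_2$. For $0<s<Q/2$ we call a fundamental solution \emph{regular} if it is smooth in $\bG\setminus\{e\}$ and homogeneous of degree $2s-Q$. For $\la\in V_2$ define $J(\la):V_1\to V_1$ by $\langle J(\la)z,z'\rangle=\langle\la,[z,z']\rangle$. Let $\pm i\theta_l(\la)$, with $\theta_l(\la)>0$, be its nonzero eigenvalues, counted with multiplicity, and set
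\[
\Sigma=\Big\{1+2j+|\eta|^2+\sum_l(2n_l+1)\theta_l(\la)\ :\ |\la|=1,\ \eta\in\ker J(\la),\ j,n_l\in\mathbb N\cup\{0\}\Big\}.
\]
The smallest element of $\Sigma$ is $s_*=1+\min_{|\la|=1}\sum_l\theta_l(\la)>1$. We denote by $C_b^\infty(\bG)$ the space of smooth functions that are bounded together with all their left-invariant derivatives.

\begin{theorem}\label{T:orders}
Let $0<s<Q/2$.
\begin{itemize}
\item[(i)] The operator $\LL_s$ has a regular fundamental solution if and only if every solution $u\in C_b^\infty(\bG)$ of $\LL_su=0$ is constant. It has none if $s\in\Sigma$.
\item[(ii)] If $r=2$, then $\LL_s$ has a regular fundamental solution if and only if $s\notin\Sigma$.
\item[(iii)] If $r=2$ and $s<s_*$, then \eqref{inv} holds with $\KK_{(s)}$ given by \eqref{steptwo}, and $\EE_{(s)}$ is a regular fundamental solution.
\end{itemize}
\end{theorem}

In a group of Heisenberg type with $\dim V_1=m$ one has $s_*=\frac m2+1$, the threshold noted in \cite[Section 5]{GT}. In the free step two group on three generators, with its standard inner product, $\Sigma=[2,\infty)$ and $Q/2=9/2$, so the exact range is $0<s<2$. In any $\bG$, multiplying the inner product of $V_2$ by $c^2$ multiplies $s_*-1$ by $c$. Hence Theorem \ref{T:inv} and the classical case $s=1$ of \cite{Fo} cover the largest range of orders that is valid for all inner products.

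Our last result is the converse of \eqref{gauge}. A \emph{gauge} is any function that is smooth and positive in $\bG\setminus\{e\}$ and homogeneous of degree one. By Theorem \ref{T:inv}, every $s\in(0,1)$ produces a gauge $\EE_{(s)}^{1/(2s-Q)}$. The question is whether it depends on $s$.

\begin{theorem}\label{T:rigid}
The following are equivalent.
\begin{itemize}
\item[(a)] $\bG$ is of Heisenberg type, that is, $r=2$ and $J(\la)^2=-|\la|^2I$ for all $\la\in V_2$.
\item[(b)] There are a gauge $N$ and constants $C_s$ such that \eqref{gauge} holds for all $s$ in a set $\mathcal S\subset(0,1)$ having an accumulation point in $(0,1)$.
\item[(c)] $r=2$, and \eqref{gauge} holds for one $s\in(0,1)$ with $N=(|z|^4+16|\sigma|^2)^{1/4}$.
\end{itemize}
\end{theorem}

In (b) nothing is assumed about the step or about the form of $N$. The analogue of (c)$\Rightarrow$(a) for $s=1$ is due to Tyson \cite{Ty}. We do not know whether two values of $s$ suffice in (b). When $r\ge3$, we also do not have an explicit list of all the orders $s>1$ at which the condition in Theorem \ref{T:orders}(i) fails.

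Several ideas are borrowed from earlier work. Molchanov and Ostrovskii \cite{MO} realised stable processes as traces of degenerate diffusions; see \cite{AH} for the stochastic approach to extension problems of product type. Conditioning on the vertical path is a standard tool for Poisson kernels on $\bG\rtimes\R^+$ \cite{DHU,BDH}. The relation between poles of formal expansions and integer orders comes from Graham and Zworski \cite{GZ}. The last step of the proof of Theorem \ref{T:rigid} adapts Heber's analysis of Jacobi fields by hypergeometric functions \cite{He}. His hypotheses are not available to us, so we give that step in full.

Section \ref{S:prelim} contains background material, and the kernels are constructed in Section \ref{S:kernels}. Theorems \ref{T:inv}, \ref{T:orders} and \ref{T:rigid} are proved in Sections \ref{S:inv}, \ref{S:orders} and \ref{S:rigid}, respectively.

\section{Preliminaries}\label{S:prelim}

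\subsection{Carnot groups}
Fix an orthonormal basis $\{e_a\}$ of the Lie algebra with $e_a\in V_{d_a}$. Let $X_a$ be the corresponding left-invariant vector fields, $X_I$ a product of $|I|$ of them, and $\nabla_H=(X_a)_{d_a=1}$. The dilation $\delta_t$ acts as $t^j$ on $V_j$, and $Q=\sum_ad_a$. We write $|g|$ for the Carnot--Carath\'eodory distance from $e$ to $g$. We put $\check f(g)=f(g^{-1})$ and $u*f(g)=\int u(gh^{-1})f(h)\,dh$, and use the same notation for measures and distributions.

In Section \ref{S:orders} we need the following case of a theorem of Christ, Geller, G\l owacki and Polin \cite[Theorem 6.2]{CGGP}.

\begin{proposition}\label{P:rock}
Let $0<\alpha<Q$. Let $T=\check T$ be a real distribution, smooth off $e$ and homogeneous of degree $-Q-\alpha$. Suppose that $\pi(T)$ is injective on smooth vectors for every nontrivial irreducible unitary representation $\pi$. Then $E*T=T*E=\delta_e$ for some $E$ that is smooth off $e$ and homogeneous of degree $\alpha-Q$.
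\end{proposition}

\subsection{Bessel processes}
A \emph{path} is a continuous function $\om:[0,\ell(\om)]\to[0,\infty)$. We denote by $\check\om$ its time reversal, and by $\om_{[t_1,t_2]}$ its restriction, shifted so as to start at time $0$. The \emph{scaling by $c>0$} of $\om$ is the path $c\,\om(\cdot/c)$.

For $s<1$ let $\mathbb E^s_x$ be the expectation for the diffusion $d\om=(1-s)dt+\sqrt{2\om}\,dW$ with $\om(0)=x$. This is one half of a squared Bessel process of dimension $2(1-s)$, and its generator is $x\partial_x^2+(1-s)\partial_x$. Let $\mathbb B^s_t$ be the law of its bridge of length $t$ from $0$ to $0$. The facts below are classical; see \cite{PY}, \cite{FPY} and \cite[Chapters XI, XII]{RY}.

The bridge is a Markov process, it is invariant under time reversal, and $\max\om$ has finite moments of all orders. Scaling by $t$ sends $\mathbb B^s_1$ to $\mathbb B^s_t$. Moreover,
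\begin{equation}\label{levy}
\int e^{-\kappa^2\int_0^t\om}\,\mathbb B^s_t(d\om)=\Big(\frac{\kappa t}{\sinh\kappa t}\Big)^{1-s}.
\end{equation}

Now let $0<s<1$. The zero set of the diffusion is almost surely unbounded and of Lebesgue measure zero. The components $(t_1,t_2)$ of its complement are the excursion intervals. Define two measures on paths by
\[
\mathbf m=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\,\mathbb B^s_t\,dt,\qquad
\mathbf n=\frac s{\Gamma(1-s)}\int_0^\infty t^{-1-s}\,\mathbb B^{-s}_t\,dt.
\]
The first describes the process stopped at an inverse local time. The second is It\^o's excursion measure: an excursion of given length is a bridge of dimension $4-2(1-s)=2(1+s)$. For $F\ge0$ the compensation formula reads
\begin{equation}\label{master}
\mathbb E^s_0\sum_{(t_1,t_2)}F\big(\om_{[0,t_1]},\om_{[t_1,t_2]}\big)=\iint F(\om,\om')\,\mathbf m(d\om)\,\mathbf n(d\om').
\end{equation}
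Let $T_0$ be the hitting time of $0$. The measure $\mathbf n$ is Markovian, and its occupation measure is a multiple of the speed measure $x^{-s}dx$. Thus, for some $c_s>0$,
\begin{equation}\label{markov}
\int\mathbf n(d\om)\int_0^{\ell(\om)}F\big(\om_{[t,\ell(\om)]}\big)\,dt=c_s\int_0^\infty\mathbb E^s_x\big[F(\om_{[0,T_0]})\big]\,x^{-s}dx.
\end{equation}

\section{The extension operator and its modified heat kernels}\label{S:kernels}

\subsection{The flow along a path}
Given a path $\om$ and independent Brownian motions $B^a$, let $\Xi$ solve the Stratonovich equation
\[
d\Xi_t=\sqrt2\sum_a\om(t)^{(d_a-1)/2}X_a(\Xi_t)\circ dB^a_t,\qquad\Xi_0=e.
\]
Let $k_\om$ be the law of $\Xi_{\ell(\om)}$, and put $U_\om u(g)=\int u(gh)\,k_\om(dh)$. The system is triangular, so the coordinates of $\Xi$ are finite sums of iterated integrals. In particular, for $\ell(\om)\le1$, each moment of $k_\om$ is bounded by a polynomial in $\max\om$. By It\^o's formula,
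\begin{equation}\label{ito}
U_{\om_{[0,t]}}u-u=\int_0^tU_{\om_{[0,\tau]}}L(\om(\tau))u\,d\tau,\qquad u\in C_b^\infty(\bG).
\end{equation}
The measure $k_\om$ is a limit of laws of products of exponentials of independent centred Gaussian increments. Therefore
\begin{equation}\label{rules}
k_{\om_{[0,t_2]}}=k_{\om_{[0,t_1]}}*k_{\om_{[t_1,t_2]}},\qquad k_{\check\om}=\check k_\om .
\end{equation}
For the same reason $k_\om$ is invariant under the automorphism $\delta_{-1}$, and scaling $\om$ by $c$ pushes $k_\om$ forward by $\delta_{\sqrt c}$.

\begin{lemma}\label{L:schwartz}
If $\ell(\om)=1$, then $k_\om$ has a Schwartz density. Each of its Schwartz seminorms is bounded by a polynomial in $M=(1+\max\om)^r$ that does not depend on $\om$.
\end{lemma}

\begin{proof}
For a real Schwartz function $f$, the function $u(t)=f*k_{\om_{[0,t]}}$ solves $\partial_tu=L(\om(t))u$ in the Schwartz space, by \eqref{ito}. Put
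\[
E_n=\sum_{|I|\le n}\|X_Iu\|_2^2,\qquad D_n=\sum_{|I|\le n}\|\nabla_HX_Iu\|_2^2.
\]
Clearly $E_0\le\|f\|_2^2$. We have $X_IX_a^2=X_a^2X_I+2X_a[X_I,X_a]+[[X_I,X_a],X_a]$, and both commutators are combinations of words of length $|I|$. Integrating by parts, we get $\langle X_IX_a^2u,X_Iu\rangle\le-\frac12\|X_aX_Iu\|_2^2+CE_n$ for $|I|\le n$. The coefficient of $X_a^2$ in $L(\om(t))$ lies in $[0,M]$, and it equals $1$ if $d_a=1$. Hence
\begin{equation}\label{energy}
E_n'\le-D_n+CME_n.
\end{equation}

For $0<\ve\le1$, compare $X_av$ with the difference quotient of $v$ of step $\ve^{d_a}$ along $X_a$. Applying $\|w(\cdot\,g)-w\|_2\le|g|\,\|\nabla_Hw\|_2$ to $w=X_av$, we find
\[
\|X_av\|_2\le C\ve\|\nabla_HX_av\|_2+2\ve^{-r}\|v\|_2.
\]
By induction on $n$, there is $q=q(n)>0$ such that $E_n\le\ve D_n+C\ve^{-q}E_0$ for all $0<\ve\le1$. We insert this in \eqref{energy} with $\ve^{-1}=CM+(q+1)/t$, and obtain $(t^{q+1}E_n)'\le C'M^{q+1}\|f\|_2^2$. By the Sobolev embedding and left-invariance, every path $\om'$ of length $\frac12$ with $\max\om'\le\max\om$ then satisfies
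\[
\|X_I(f*k_{\om'})\|_\infty\le C_IM^{C_I}\|f\|_2 .
\]
Duality and \eqref{rules} give $\|f*k_{\om'}\|_2\le CM^C\|f\|_1$ as well. We apply these two bounds to the two halves of $\om$ and let $f$ tend to $\delta_e$. It follows that $k_\om$ is smooth and $\|X_Ik_\om\|_\infty\le C_IM^{C_I}$.

Finally, interpolation on the ball $B(g,1)$ gives, for $n$ large,
\[
|X_Ik_\om(g)|^2\le C\,\|k_\om\|_{L^1(B(g,1))}\max_{|I'|\le n}\|X_{I'}k_\om\|_\infty .
\]
The moment bounds now yield the rapid decay.
\end{proof}

\subsection{The kernels}
For $s<1$ we define
\begin{equation}\label{K}
\KK_{(s)}(g,t)=\int k_\om(g)\,\mathbb B^s_t(d\om).
\end{equation}
When $\om$ is the diffusion of Section \ref{S:prelim}, the pair $(\Xi,\om)$ has generator $\mathfrak L_{(s)}$. Thus \eqref{K} is the density of $\Xi_t$ conditioned on $\om(0)=\om(t)=0$.

\begin{proposition}\label{P:K}
The function $\KK_{(s)}(\cdot,1)$ is a Schwartz probability density. It is invariant under $g\mapsto g^{-1}$ and under $\delta_{-1}$, and $\KK_{(s)}(e,1)>0$. Moreover $\KK_{(s)}(g,t)=t^{-Q/2}\KK_{(s)}(\delta_{1/\sqrt t}\,g,1)$.
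\end{proposition}

\begin{proof}
Everything except the positivity follows from Lemma \ref{L:schwartz}, the symmetries of $k_\om$, and the properties of the bridge. Given $\om(\frac12)$, the first half of the bridge and the reversed second half are independent and have the same law. By \eqref{rules},
\[
\KK_{(s)}(e,1)=\mathbb E\,\Big\|\mathbb E\big[k_{\om_{[0,1/2]}}\,\big|\,\om(\tfrac12)\big]\Big\|_2^2>0.\qedhere
\]
\end{proof}

If $r=2$, then $\Delta_2$ is central. The partial Fourier transform of $k_\om$ in $\sigma\in V_2$ is then $e^{-|\la|^2\int\om}$ times that of the heat kernel of $\LL$. Let $m=\dim V_1$ and $A=A(\la)=(-J(\la)^2)^{1/2}$. Formula \eqref{levy} and Cygan's formula \cite{Cy} give
\begin{equation}\label{steptwo}
\begin{split}
&\int_{V_2}e^{-i\langle\la,\sigma\rangle}\KK_{(s)}((z,\sigma),t)\,d\sigma\\
&\qquad=(4\pi t)^{-\frac m2}\Big(\frac{t|\la|}{\sinh t|\la|}\Big)^{1-s}\det\Big(\frac{tA}{\sinh tA}\Big)^{\frac12}e^{-\frac14\langle A\coth(tA)z,z\rangle}.
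\end{split}
\end{equation}
In a group of Heisenberg type $A=|\la|I$, and we recover the kernels of \cite{GT}.

\section{The inversion theorem}\label{S:inv}

Throughout this section $0<s<1$. By \eqref{ito},
\begin{equation}\label{small}
\int\|U_\om u-u\|_\infty\,\mathbb B^{-s}_t(d\om)\le C\min(t,1)\max_{|I|\le2}\|X_Iu\|_\infty ,
\end{equation}
and the same holds with $L^1$ norms. So \eqref{Ls} defines $\LL_s$ on $C_b^\infty(\bG)$, and $\int v\,\LL_su=\int u\,\LL_sv$ for $u\in C_b^\infty(\bG)$ and $v\in C_0^\infty(\bG)$.

\begin{proof}[Proof of Theorem \ref{T:inv}]
The smoothness, symmetry and homogeneity of $\EE_{(s)}$ follow from Proposition \ref{P:K}. So does its positivity, because $\KK_{(s)}(g,t)>0$ for $t$ large.

Fix $u\in C_0^\infty(\bG)$, $g\in\bG$ and $0<\ve\le1$. Let $\om$ be the diffusion started at $0$, and put $\phi(t)=e^{-\ve t}U_{\om_{[0,t]}}u(g)$. By \eqref{ito}, $\phi$ is $C^1$ and $|\phi'(t)|\le Ce^{-\ve t}(1+\om(t))^{r-1}$. Hence $\mathbb E^s_0\int_0^\infty|\phi'|<\infty$. The zero set of $\om$ is Lebesgue null, so \eqref{rules} gives
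\[
u(g)=\sum_{(t_1,t_2)}\big(\phi(t_1)-\phi(t_2)\big)
=\sum_{(t_1,t_2)}e^{-\ve t_1}U_{\om_{[0,t_1]}}\Big(u-e^{-\ve(t_2-t_1)}U_{\om_{[t_1,t_2]}}u\Big)(g),
\]
and the sum of the absolute values has finite expectation. We take expectations and apply \eqref{master}. By \eqref{small}, the integration with respect to $\mathbf n$ may be carried out first. The result is
\begin{equation}\label{eps}
u(g)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\ve t}P_{(s),t}(\LL_s^\ve u)(g)\,dt,
\end{equation}
where
\[
\LL_s^\ve u=\frac s{\Gamma(1-s)}\int_0^\infty\big(u-e^{-\ve t}P_{(-s),t}u\big)\frac{dt}{t^{1+s}} .
\]
By Proposition \ref{P:K}, $\int_0^\infty t^{-1-s}\KK_{(-s)}(h,t)\,dt\le C|h|^{-Q-2s}$. Together with \eqref{small}, this gives $|\LL_s^\ve u(h)|\le C(1+|h|)^{-Q-2s}$, uniformly in $\ve$. Since $\EE_{(s)}(h)\le C|h|^{2s-Q}$, dominated convergence allows us to let $\ve\to0$ in \eqref{eps}. We obtain $u=\II_{(2s)}\LL_su$. At $g=e$ this says that $\EE_{(s)}$ is a fundamental solution.

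The function $\psi=\II_{(2s)}u$ is smooth, and $X_I\psi=u*X_I\EE_{(s)}$ decays at infinity like $X_I\EE_{(s)}$. In particular $\psi\in C_b^\infty(\bG)$. For $v\in C_0^\infty(\bG)$,
\[
\int v\,\LL_s\psi=\int\psi\,\LL_sv=\int u\,\II_{(2s)}\LL_sv=\int uv.
\]
Hence $\LL_s\psi=u$.

To prove uniqueness, let $D$ be the difference of two fundamental solutions as in the statement. Let $\chi_R=\chi\circ\delta_{1/R}$, where $\chi\in C_0^\infty(B(e,2))$ equals $1$ on $B(e,1)$. For large $R$, the functions $R^{Q-2s}((1-\chi_R)\psi)\circ\delta_R$ are bounded in $C_b^\infty(\bG)$. By scaling, $u-\LL_s(\chi_R\psi)=\LL_s((1-\chi_R)\psi)=O(R^{-Q})$. For $|g|>4R$ this function equals $-\LL_s(\chi_R\psi)(g)=O(R^{2s}|g|^{-Q-2s})$. Since $\int D\,\LL_s(\chi_R\psi)=0$,
\[
\Big|\int Du\Big|\le CR^{-Q}\int|D(g)|\,(1+|g|/R)^{-Q-2s}dg\longrightarrow0\qquad(R\to\infty).
\]
As $u$ is arbitrary, $D=0$.
\end{proof}

The same decomposition gives the fundamental solution of the extension operator. Put
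\[
\nu_s=\mathbb E^s_1\big[k_{\om_{[0,T_0]}}\big],\qquad \Pi_sf(g,x)=\int f(g\,\delta_{\sqrt x}h)\,\nu_s(dh).
\]

\begin{proposition}\label{P:green}
For every compactly supported $\varphi\in C^2(\bG\times[0,\infty))$,
\begin{equation}\label{green}
c_s\int_0^\infty\!\!\int_\bG\Pi_s\EE_{(s)}\ \mathfrak L_{(s)}\varphi\ x^{-s}\,dg\,dx=-\varphi(e,0).
\end{equation}
\end{proposition}

\begin{proof}
We compute the measure $F\mapsto\mathbb E^s_0\int_0^\infty F(\Xi_t,\om(t))\,dt$, for $F\ge0$. Split the time integral over the excursion intervals. By \eqref{master}, \eqref{rules} and the identity $\int k_\om\,\mathbf m(d\om)=\EE_{(s)}$, it equals
\[
\int\mathbf n(d\om)\int_0^{\ell(\om)}\!\int_\bG F(g,\om(t))\,\big(\EE_{(s)}*k_{\om_{[0,t]}}\big)(g)\,dg\,dt.
\]
Since $\mathbf n$ is invariant under time reversal, we may replace $k_{\om_{[0,t]}}$ by $\check k_{\om_{[t,\ell(\om)]}}$. By \eqref{markov} and scaling, the measure is therefore $c_s\,\Pi_s\EE_{(s)}\,x^{-s}dg\,dx$. It is locally finite, because $\EE_{(s)}\in L^1+L^\infty$. It\^o's formula gives
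\[
-\varphi(e,0)=\mathbb E^s_0\int_0^\infty e^{-\ve t}(\mathfrak L_{(s)}-\ve)\varphi(\Xi_t,\om(t))\,dt,
\]
and we let $\ve\to0$.
\end{proof}

For $u\in C_0^\infty(\bG)$ we have $u=(\LL_su)*\EE_{(s)}$. Integrating left translates of \eqref{green}, we find
\[
c_s\iint\Pi_su\ \mathfrak L_{(s)}\varphi\ x^{-s}\,dg\,dx=-\int\varphi(g,0)\,\LL_su(g)\,dg .
\]
This is the weak form of $\mathfrak L_{(s)}\Pi_su=0$ with $-c_s\,x^{1-s}\partial_x\Pi_su|_{x=0}=\LL_su$. Since $\Pi_su(\cdot,0)=u$, it identifies $\LL_s$ as the Dirichlet-to-Neumann map of \eqref{ext}.

\section{Orders larger than one}\label{S:orders}

Let $s>0$ and $u\in C_b^\infty(\bG)$. By Proposition \ref{P:K}, $\int u(g\delta_\tau h)\KK_{(-s)}(h,1)\,dh$ is a smooth even function of $\tau\in\R$. Thus $P_{(-s),t}u(g)$ is bounded and smooth in $t\in[0,\infty)$. We define
\begin{equation}\label{fp}
\LL_su(g)=\Big\langle\frac{t_+^{-1-s}}{\Gamma(-s)},\,P_{(-s),t}u(g)\Big\rangle,
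\end{equation}
where $t_+^{-1-s}/\Gamma(-s)$ is the usual entire family of homogeneous distributions on $\R$. For $0<s<1$ this is \eqref{Ls}, and for $s=n\in\mathbb N$ it is $(-\partial_t)^nP_{(-n),t}u|_{t=0}$. We have $\LL_su=u*T_s$, where $T_s=\check T_s$ is real, smooth off $e$, and homogeneous of degree $-Q-2s$. In particular, $T_s$ is the sum of a compactly supported distribution and an integrable function.

\begin{lemma}\label{L:eigen}
Let $u\in C_b^\infty(\bG)$ satisfy $-\LL u=\mu u$, $-\Delta_2u=\kappa^2u$, and $\Delta_ju=0$ for $j\ge3$, where $\mu>0$ and $\kappa\ge0$. If $\kappa=0$, then $\LL_su=\mu^su$. If $\kappa>0$, then
\[
\LL_su=(2\kappa)^s\,\frac{\Gamma(\frac\mu{2\kappa}+\frac{1+s}2)}{\Gamma(\frac\mu{2\kappa}+\frac{1-s}2)}\,u .
\]
\end{lemma}

\begin{proof}
By \eqref{ito} and \eqref{levy}, $P_{(-s),t}u=(\kappa t/\sinh\kappa t)^{1+s}e^{-\mu t}u$. The scalar produced by \eqref{fp} is therefore holomorphic for $\Re s>-1$, and it suffices to compute it for $-1<s<0$. If $\kappa=0$ it is $\mu^s$. If $\kappa>0$, the substitution $v=e^{-2\kappa t}$ turns it into $(2\kappa)^sB(\frac\mu{2\kappa}+\frac{1+s}2,-s)/\Gamma(-s)$.
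\end{proof}

\begin{proof}[Proof of Theorem \ref{T:orders}]
(i) Let $E$ be a regular fundamental solution. By left-invariance, $X_Iv=(\LL_sv)*X_I\check E$ for $v\in C_0^\infty(\bG)$. If $|I|>2s$, then $X_I\check E$ is the sum of a compactly supported distribution and an integrable function. Suppose that $u\in C_b^\infty(\bG)$ and $\LL_su=0$, and take $v=\chi_Ru$. As $R\to\infty$, the functions $\LL_sv$ stay uniformly bounded and tend to $0$ in $C^\infty_{loc}$. Hence $X_Iu=0$ whenever $|I|>2s$. Along each curve $g\exp(tX)$ the function $u$ is then a bounded polynomial in $t$, so $u$ is constant.

Conversely, suppose there is no regular fundamental solution. By Proposition \ref{P:rock}, $\pi(T_s)\xi=0$ for some nontrivial irreducible $\pi$ and some smooth vector $\xi\ne0$. The function $u(g)=\langle\pi(g)\xi,\xi\rangle$ is nonconstant, belongs to $C_b^\infty(\bG)$, and satisfies $\LL_su(g)=\langle\pi(g)\pi(T_s)\xi,\xi\rangle=0$.

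We now recall the nontrivial irreducible representations of the step two group $\bG/\exp(V_3\oplus\dots\oplus V_r)$. They are the nontrivial characters, and the Schr\"odinger representations $\pi_{\la,\eta}$ with $\la\in V_2\setminus\{0\}$ and $\eta\in\ker J(\la)$. In $\pi_{\la,\eta}$ one has $-\Delta_2=|\la|^2$, and $-\LL$ is a harmonic oscillator. It has an orthonormal basis of smooth eigenvectors, with eigenvalues
\[
\mu=|\eta|^2+\sum_l(2n_l+1)\theta_l(\la).
\]
Lemma \ref{L:eigen}, applied to matrix coefficients, shows that the symmetric operator $\pi_{\la,\eta}(T_s)$ is diagonal in this basis. A diagonal entry vanishes exactly when $s=1+2j+\mu/|\la|$ for some integer $j\ge0$. So some $\pi_{\la,\eta}(T_s)$ fails to be injective if and only if $s\in\Sigma$. In that case there is a nonconstant solution as above, which completes (i).

(ii) When $r=2$, the representations just listed are all the nontrivial irreducible ones. For characters, $\pi(T_s)=\mu^s\neq0$. If $s\notin\Sigma$, Proposition \ref{P:rock} therefore applies.

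(iii) Let $s\in\mathbb C$ with $\Re s<s_*$, and consider the right-hand side of \eqref{steptwo} at $t=1$. Its modulus is at most
\[
C(1+|\la|)^Ce^{-(s_*-\Re s)|\la|-|z|^2/4}.
\]
The derivatives of its logarithm grow polynomially in $(z,\la)$. This follows from the expansions
\[
\frac{\sinh A}A=\prod_{n\ge1}\Big(I+\frac{A^2}{\pi^2n^2}\Big),\qquad A\coth A=I+2\sum_{n\ge1}A^2(A^2+\pi^2n^2)^{-1},
\]
since $A^2\ge0$ is a polynomial in $\la$. So \eqref{steptwo} defines a holomorphic family of symmetric, $\delta_{-1}$-invariant Schwartz functions $\KK_{(s)}(\cdot,1)$.

In the strip $0<\Re s<\min(s_*,Q/2)$, and for $u\in C_0^\infty(\bG)$, the functions $\EE_{(s)}(h)$ and $\LL_su(h)$ are then holomorphic in $s$. Locally uniformly in $s$, they are $O(|h|^{2\Re s-Q})$ and $O((1+|h|)^{-Q-2\Re s})$ respectively. Hence $\II_{(2s)}\LL_su(g)$ is holomorphic in the strip. It equals $u(g)$ for $0<s<1$, and therefore everywhere. The other identity in \eqref{inv} follows by symmetry, as in Section \ref{S:inv}.
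\end{proof}

\section{Recognising the group from the gauge}\label{S:rigid}

In this section we prove Theorem \ref{T:rigid}. By \eqref{steptwo} and \cite[Theorem 1.2]{GT}, (a) implies (b) and (c).

Assume (c), and fix $z\ne0$ and $\la\ne0$. Let $F(R)$ be the Fourier transform at $\la$ of the integrable function $\EE_{(s)}(Rz,\cdot)$. By \eqref{steptwo}, $F(R)=\int_0^\infty e^{-R^2q(t)}\varrho(t)\,dt$, where $\varrho>0$ and $q(t)=\frac14\langle A\coth(tA)z,z\rangle$. Hence $R^{-2}\log F(R)\to-\inf q=-\frac14\langle Az,z\rangle$ as $R\to\infty$. On the other hand, by \eqref{gauge}, $F(R)$ is a constant times a power of $R$ times a Macdonald function $K_\nu(R^2|\la||z|^2/4)$. So the same limit equals $-\frac14|\la||z|^2$. Thus $A(\la)=|\la|I$, which is (a).

For the rest of the section we assume (b), and we write $\vt=x\partial_x$. We first continue the hypothesis analytically to all $s>0$. This produces an eikonal equation and a transport equation, which we then study along a single characteristic.

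\subsection{Continuation in the order}

\begin{lemma}\label{L:cont}
There is a set $\mathcal O\subset\{\Re s>0\}$, the union of one open disc centred at each point of $(0,\infty)$, with the following property. For each $v\in C_0^\infty(\bG)$ there is a continuous function $f_v$ on $[0,1]\times\mathcal O$, holomorphic in the second variable, such that
\[
f_v(x,s)=\int v(g)\,\Pi_s(N^{2s-Q})(g,x)\,dg\qquad(0<s<1).
\]
Moreover $f_v(0,s)=\int vN^{2s-Q}$ and $f_v(x,Q/2)=\int v$.
\end{lemma}

\begin{proof}
For $s>0$ let $\mathbf P^s$ be the law of the diffusion $(\Theta,\xi)$ with generator $x\mathfrak L_{(s)}=\vt^2-s\vt+\sum_jx^j\Delta_j$, started at $(e,1)$. Thus $\xi_t=e^{\sqrt2W_t-st}$. The increment $\Theta_n^{-1}\Theta_{n+1}$ is the dilation by $\sqrt{\xi_n}$ of an independent copy of $\Theta_1$, and $|\Theta_1|$ has all moments. Hence $D_n=|\Theta_n^{-1}\Theta_{n+1}|$ satisfies
\begin{equation}\label{incr}
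\mathbf E^sD_n^q=C_{s,q}\,e^{-nq(2s-q)/4},\qquad q>0.
\end{equation}
So $S=1+\sum_nD_n$ lies in $L^q(\mathbf P^s)$ for $0<q<2s$, and $\Theta_\infty=\lim\Theta_n$ exists. For $s<1$, the time change $t\mapsto\int_0^t\xi$ turns $(\Theta,\xi)$ into $(\Xi,\om)$ run until $T_0$. In that case the law of $\Theta_\infty$ is $\nu_s$.

For $\Re s>0$ let $\phi(h,s)=\int v(g)N(gh)^{2s-Q}dg$. For real $s>0$ we define $f_v(x,s)=\mathbf E^s\phi(\delta_{\sqrt x}\Theta_\infty,s)$. This function has the three stated values, and it remains to extend it to complex $s$.

Fix $s_0>0$ and let $q_0=\max(0,2s_0-Q/2)<2s_0$. For $s$ near $s_0$ we have $|\phi|+|\nabla_H\phi|\le C(1+|h|)^{q_0}$. Therefore, for $x\in[0,1]$, the differences $\phi_n=\phi(\delta_{\sqrt x}\Theta_{n+1},s)-\phi(\delta_{\sqrt x}\Theta_n,s)$ satisfy
\[
|\phi_n|\le CS^{q_0}\min(1,D_n).
\]
By \eqref{incr} and H\"older's inequality, there are $p>1$ and $c>0$, independent of $v$, such that the right-hand side has norm $O(e^{-cn})$ in $L^p(\mathbf P^{s_0})$. For real $s$ near $s_0$, dominated convergence and Girsanov's theorem give
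\[
f_v(x,s)=\phi(e,s)+\sum_{n\ge0}\mathbf E^{s_0}\Big[\phi_n\exp\Big(-\frac{s-s_0}{\sqrt2}W_{n+1}-\frac{(s-s_0)^2}4(n+1)\Big)\Big].
\]
Each term is continuous in $(x,s)$ and holomorphic in $s$. For complex $s$, the exponential has norm at most $e^{C|s-s_0|^2(n+1)}$ in $L^{p'}(\mathbf P^{s_0})$. So the series converges uniformly for $x\in[0,1]$ and $s$ in a disc about $s_0$ that does not depend on $v$. If two such discs meet, their intersection is convex and contains a real interval, so the two extensions agree.
\end{proof}

\begin{proposition}\label{P:formal}
There is a formal series $b=\sum_{n\ge0}x^nb_n$, with real $b_n\in C^\infty(\bG\setminus\{e\})$ and $b_0=\log N$, such that
\begin{align}
(\vt b)^2-\tfrac12\vt b+\sum_ax^{d_a}(X_ab)^2&=0,\label{eik}\\
\vt^2b-\tfrac Q2\vt b+\sum_ax^{d_a}X_a^2b&=0.\label{tra}
\end{align}
\end{proposition}

\begin{proof}
For $s\notin\mathbb N$, the equation $\mathfrak L_{(s)}w=0$ has a unique formal solution $w=\sum x^nw_n$ in $\bG\setminus\{e\}$ with $w_0=N^{2s-Q}$. It is given by
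\begin{equation}\label{rec}
n(n-s)w_n=-\sum_{j=1}^{\min(n,r)}\Delta_jw_{n-j}.
\end{equation}
Each $w_n/w_0$ is a polynomial in $s$ with smooth coefficients, divided by $(1-s)\cdots(n-s)$. We claim that the poles are removable, and that $w_n=0$ at $s=Q/2$ for $n\ge1$.

Let $v\in C_0^\infty(\bG\setminus\{e\})$, and let $\chi\in C_0^\infty([0,1))$ equal $1$ near $0$. For $s\in\mathcal O$ put
\begin{align*}
M_v(\zeta,s)&=\int_0^1x^{-\zeta-1}\chi f_v\,dx,\\
R_v(\zeta,s)&=-\sum_{j=1}^rM_{\Delta_jv}(\zeta-j,s)-\int_0^1x^{-\zeta-1}\big(\vt^2\chi+(s-2\zeta)\vt\chi\big)f_v\,dx.
\end{align*}
These are holomorphic for $\Re\zeta<0$ and $\Re\zeta<1$ respectively, and the last integral is entire in $\zeta$. For $s\in\mathcal S$ we may replace $\EE_{(s)}$ by $C_sN^{2s-Q}$ in \eqref{green}. The choices $\varphi=x^{s-\zeta}\chi v$, with $\Re\zeta<-2$, and $\varphi=\chi v$ give
\begin{equation}\label{mellin}
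\zeta(\zeta-s)M_v(\zeta,s)=R_v(\zeta,s),\qquad R_v(s,s)=0.
\end{equation}
By the identity theorem, the first equation holds on $\{\Re\zeta<0\}\times\mathcal O$.

We show by induction on $n$ that, for all $v$, the function $\zeta(\zeta-1)\cdots(\zeta-n+1)M_v$ extends holomorphically to $\{\Re\zeta<n\}\times\mathcal O$. This is clear for $n=0$. If it holds for $n$, then $(\zeta-1)\cdots(\zeta-n)R_v$ is holomorphic on $\{\Re\zeta<n+1\}\times\mathcal O$. Its restriction to $\zeta=s$ is holomorphic on the connected set $\{s\in\mathcal O:\Re s<n+1\}$ and vanishes on $\mathcal S$, so it vanishes identically. We can thus divide by $\zeta-s$, and \eqref{mellin} gives the assertion for $n+1$.

It follows that $W_n(v,s)=-\operatorname{Res}_{\zeta=n}M_v(\zeta,s)$ is holomorphic in $\mathcal O$. We have $W_0(v,s)=f_v(0,s)=\int vw_0$, and taking residues in \eqref{mellin} gives the weak form of \eqref{rec}. Hence $W_n(v,s)=\int vw_n$ for $s\notin\mathbb N$. As $v$ is arbitrary, the poles of $w_n$ are removable. At $s=Q/2$ the function $f_v$ does not depend on $x$, so the only possible pole of $M_v$ is $\zeta=0$. This proves the claim.

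Consider now the formal series $\psi=\log w=\sum x^n\psi_n$. By the claim, every $\psi_n$ is a polynomial in $s$ that vanishes at $s=Q/2$. Moreover,
\begin{equation}\label{log}
\vt^2\psi+(\vt\psi)^2-s\vt\psi+\sum_ax^{d_a}\big(X_a^2\psi+(X_a\psi)^2\big)=0.
\end{equation}
This expresses $n(n-s)\psi_n$ as a polynomial of degree at most two in $\psi_0,\dots,\psi_{n-1}$ and their derivatives, with coefficients independent of $s$. Since $\psi_0=(2s-Q)\log N$, induction shows that every $\psi_n$ has degree at most one in $s$. So $\psi=pb$, with $p=2s-Q$ and $b$ independent of $s$. The coefficients of $p^2$ and of $p$ in \eqref{log} are \eqref{eik} and \eqref{tra}.
\end{proof}

\subsection{A Riccati equation along a central characteristic}
Fix a unit vector $Z\in V_r$, and choose the basis $\{e_a\}$ so that it contains $Z$. Write $\nabla=\sum_ae_aX_a$.

We first find a point $g_0\ne e$ with $\nabla b_0(g_0)=Z/2$. In exponential coordinates, $\nabla b_0$ is the Euclidean gradient of $b_0$ multiplied by a unipotent triangular matrix. By Euler's identity, the Euclidean gradient has scalar product $1$ with the vector $(d_ag_a)_a$, and $g$ also has positive scalar product with this vector. So $\nabla b_0$ is homotopic to the identity through maps that do not vanish off the origin. Being of degree one, it takes every direction. Thus $\nabla b_0$ is a positive multiple of $Z$ at some point, and a dilation makes the multiple equal to $\frac12$.

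Define the skew-symmetric matrix $\Omega$ and the diagonal matrix $\mathsf A(\tau)$ by
\[
\Omega_{ac}=\frac2r\langle Z,[e_a,e_c]\rangle,\qquad
\mathsf A_{aa}=\begin{cases}(\tau(1-\tau))^{\rho_a-1},&e_a\ne Z,\\(1-2\tau)^{-2},&e_a=Z,\end{cases}
\]
where $\rho_a=d_a/r$. We call $\rho_a$ the weight of $e_a$. Note that $\Omega Z=0$. For small $\tau\ge0$ let $\Phi$ solve
\begin{equation}\label{Phi}
\Phi'=\mathsf A(I-\Omega\Phi),\qquad\Phi(0)=0.
\end{equation}
This problem has a unique solution, because $\mathsf A$ is integrable at $0$.

\begin{lemma}\label{L:det}
For some $c\ne0$ one has $\det\Phi(\tau)=c\,\tau^{Q/r}/(1-2\tau)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} In this step all identities are between Taylor series at $x=0$. Equivalently, one may replace $b$ by a smooth function with the same Taylor series and work modulo $O(x^\infty)$. Let $\eta=\frac14-\vt b$. Applying $X_c$ to \eqref{eik} gives
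\begin{equation}\label{first}
\eta\,\vt X_cb=\sum_ax^{d_a}X_ab\ X_cX_ab.
\end{equation}
Let $g(x)$ solve $\eta\,g'=-\sum_ax^{d_a-1}(X_ab)X_a$ with $g(0)=g_0$. By \eqref{first}, the vector $p(x)=\nabla b(g(x),x)$ satisfies
\[
\eta\,p_c'=\sum_ax^{d_a-1}p_a\langle p,[e_c,e_a]\rangle.
\]
Since $Z$ is central, uniqueness gives $p\equiv Z/2$. Define $\tau$ by $\tau(1-\tau)=x^r$ and $\tau(0)=0$. Along the curve, \eqref{eik} then gives $\vt b=\tau/2$ and $\eta=(1-2\tau)/4$.

Along the curve put $\mathsf h_{ac}=X_aX_cb$ and $q_c=\vt X_cb$. By \eqref{first}, $q=\frac{x^r}{2\eta}\mathsf hZ$. We also have $x^r+x^{2r}/(4\eta^2)=x^r(1-2\tau)^{-2}$. Applying one more vector field to \eqref{first}, and using again that $Z$ is central, we find
\[
\eta x\frac{d\mathsf h}{dx}=\mathsf h\operatorname{diag}(x^{d_a})\,\mathsf h^T+qq^T=x^r\,\mathsf h\,\mathsf A\,\mathsf h^T.
\]
After division by $\eta x$, this equation has coefficients analytic at $x=0$. So the series $\mathsf h$ converges. Applying $\vt$ to \eqref{eik} gives, along the curve,
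\[
\vt^2b=\frac{rx^r}{8\eta}+\frac{x^{2r}}{4\eta^2}\mathsf h_{ZZ}.
\]
Hence \eqref{tra} becomes $\frac{rx^r}{8\eta}-\frac{Q\tau}4+x^r\operatorname{tr}(\mathsf A\mathsf h)=0$. Now $\eta x\frac d{dx}=\frac r4x^r\frac d{d\tau}$. As a function of small $\tau>0$, the matrix $H=\frac4r\mathsf h$ therefore satisfies
\begin{equation}\label{ric}
H'=H\mathsf AH^T,\qquad H-H^T=\Omega,\qquad\operatorname{tr}(\mathsf AH)=\frac Q{r(1-\tau)}-\frac2{1-2\tau}.
\end{equation}

\emph{Step 2.} Let $Y'=-\mathsf AH^TY$ with $Y(0)=I$. By \eqref{ric}, $HY$ is a constant matrix $H_0$. With $R=H^TY=H_0-\Omega Y$, we have
\begin{equation}\label{Y}
Y'=-\mathsf A(H_0-\Omega Y),\qquad Y^TH_0=R^TY,\qquad\det Y=\frac{(1-\tau)^{Q/r}}{1-2\tau}.
\end{equation}
The $Z$-row of $Y$ is a rational function whose only possible pole is $\frac12$. The other rows solve a closed linear system whose coefficients are real-analytic and integrable on $(0,1)$. So $(1-2\tau)Y$ extends analytically to $(0,1)$ and continuously to $[0,1]$, and \eqref{Y} persists. Put $Y_1=Y(1)$ and $R_1=R(1)$. Since $\mathsf A(1-\tau)=\mathsf A(\tau)$, uniqueness gives
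\begin{equation}\label{back}
Y(1-\tau)=Y_1+\Phi(\tau)R_1.
\end{equation}

\emph{Step 3.} We show that $Y_1=0$. The lemma then follows from \eqref{Y} and \eqref{back}.

Picard iteration in \eqref{Phi} shows that the $(a,c)$ entry of $\Phi-\int_0^\tau\mathsf A$ is $O(\tau^{\rho_a+\rho_c})$. With $D=\operatorname{diag}(\tau^{\rho_a/2})$, it follows that $\Phi=D\big(\operatorname{diag}(1/\rho_a)+o(1)\big)D$ as $\tau\to0$. Hence $\det\Phi$ is comparable to $\tau^{Q/r}$, and
\[
\langle\Phi^{-1}y,y\rangle\ge c\,\tau^{-1/r}|y|^2\quad\text{for all }y.
\]
By \eqref{Y} and \eqref{back}, the matrix $\Psi=\Phi^{-1}Y_1+R_1$ has a nonzero determinant, which stays bounded as $\tau\to0$.

Let $K=\ker Y_1$. For $y\in K$ we have $\Psi y=R_1y=H_0y$, and $Y_1^TH_0y=R_1^TY_1y=0$. So $\Psi$ maps $K$ into $(\operatorname{ran}Y_1)^\perp$ by a map independent of $\tau$. This map is invertible, since $\Psi$ is. Thus $\Psi$ is block triangular, and its other diagonal block, from $K^\perp$ to $\operatorname{ran}Y_1$, has bounded determinant. But for $y\in K^\perp$,
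\[
\langle\Psi y,Y_1y\rangle\ge(c'\tau^{-1/r}-C)|y|^2 .
\]
All singular values of that block therefore tend to infinity. This is possible only if $K^\perp=\{0\}$.
\end{proof}

\subsection{Monodromy}
The following argument is modelled on \cite{He}.

\begin{proof}[Proof of Theorem \ref{T:rigid}, \textup{(b)}$\Rightarrow$\textup{(a)}]
The matrix $\Omega$ maps $V_j$ into $V_{r-j}$ and annihilates $V_r$. We use the singular value decomposition, or the normal form of a skew-symmetric matrix when $2j=r$. It allows us to choose the basis so that $\Omega$ is block diagonal, with $1\times1$ zero blocks and $2\times2$ blocks $\left(\begin{smallmatrix}0&-\theta\\\theta&0\end{smallmatrix}\right)$, $\theta>0$. The weights in a $2\times2$ block are $\rho$ and $1-\rho$, with $0<\rho<1$.

The matrix $\Phi$ has the same block structure, and the block of $Z$ is $\tau/(1-2\tau)$. For each other block, let $h(\tau)$ be its determinant divided by $\tau$ raised to the sum of its weights. By Lemma \ref{L:det},
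\begin{equation}\label{prod}
\prod h(\tau)=c\ne0.
\end{equation}
We will see that each $h$ is holomorphic and nonzero at $0$, and continues analytically along paths in $\mathbb C\setminus\{0,1\}$. A star will denote continuation along a fixed loop that starts at a small $\tau>0$ and encircles $1$ once, but not $0$.

For a $1\times1$ block of weight $\rho$ we have $h=\tau^{-\rho}\int_0^\tau(t(1-t))^{\rho-1}dt$, and
\[
h^*=(1-e^{2\pi i\rho})B(\rho,\rho)\,\tau^{-\rho}+e^{2\pi i\rho}h.
\]
So either $|h^*|\to\infty$ as $\tau\to0^+$, or $\rho=1$ and $h\equiv1$.

For a $2\times2$ block let $T=I-\Omega\Phi$. Then $T'=-\Omega\mathsf AT$ and $T(0)=I$. Hence $\det T=1$, and $\theta^2\det\Phi=\det(I-T)=2-\operatorname{tr}T$. Eliminating $T_{21}$, we see that $f=T_{11}$ solves the hypergeometric equation
\begin{equation}\label{hyp}
\tau(1-\tau)f''+\rho(1-2\tau)f'+\theta^2f=0.
\end{equation}
Its exponents at both $0$ and $1$ are $0$ and $1-\rho$. Since $T_{21}(0)=0$, the function $f$ is the solution holomorphic at $0$, namely $f=1-\theta^2\tau/\rho+\cdots$. The same holds for $\tilde f=T_{22}$ with $1-\rho$ in place of $\rho$. Thus
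\[
h=\frac{2-f-\tilde f}{\theta^2\tau},\qquad h(0)=\frac1{\rho(1-\rho)}.
\]
Write $f^*=\alpha f+\beta\tau^{1-\rho}(1+O(\tau))$ and $\tilde f^*=\tilde\alpha\tilde f+\tilde\beta\tau^{\rho}(1+O(\tau))$. Then
\[
\theta^2\tau h^*=2-\alpha-\tilde\alpha-\beta\tau^{1-\rho}-\tilde\beta\tau^\rho+O(\tau).
\]
If $\rho=\frac12$, then $f=\tilde f$ and $\beta=\tilde\beta$. So in all cases $|h^*|\to\infty$, unless $\beta=\tilde\beta=0$ and $\alpha+\tilde\alpha=2$. In the latter case $\alpha$ and $\tilde\alpha$ are eigenvalues of the local monodromies at $1$, and so have modulus one. Hence $\alpha=\tilde\alpha=1$, that is, $f^*=f$, $\tilde f^*=\tilde f$ and $h^*=h$.

We have shown that every $h^*$ either tends to infinity or has a nonzero limit as $\tau\to0^+$. By \eqref{prod}, $\prod h^*=c$, so none of them tends to infinity. Consequently every $1\times1$ block has weight $1$. In every $2\times2$ block, $f$ and $\tilde f$ are single-valued around $1$, and hence entire. As $\infty$ is a regular singular point, they are polynomials, of degrees $n,\tilde n\ge1$. Comparing leading coefficients in \eqref{hyp}, we find
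\[
\theta^2=n(n-1+2\rho)=\tilde n(\tilde n+1-2\rho).
\]
The intervals $(n(n-1),n(n+1))$ are pairwise disjoint. So $n=\tilde n$, $\rho=\frac12$ and $\theta=n$, and $h$ is a polynomial of degree $n-1$. Now \eqref{prod} forces $n=1$.

The vectors of $V_1$ have weight $1/r<1$, so they all belong to $2\times2$ blocks. Therefore $r=2$, and $\Omega^2=-I$ on $V_1$. For $r=2$ we have $\Omega=-J(Z)$ on $V_1$. Since $Z$ was an arbitrary unit vector of $V_2$, the group is of Heisenberg type.
\end{proof}

\end{document}
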